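# Quadratic fusion categories of rank six with four invertible objects

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meng and Yu showed that a spherical $\mathbb Z/2\times\mathbb Z/2$-quadratic fusion category of rank six has one of nine Grothendieck rings, provided its multiplicities are less than 20. They conjectured that the bound is unnecessary. We prove this conjecture and show that two of their three undecided rings are not categorifiable. We also determine all Grothendieck rings of $\mathbb Z/4$-quadratic fusion categories of rank six.

## 1. Introduction

Let $\mathcal C$ be a fusion category of rank six over an algebraically closed field of characteristic zero. Suppose that its invertible objects form a group $G$ of order four, which permutes the other two simple objects $X,Y$ transitively. We call $\mathcal C$ a *$G$-quadratic category of rank six*.

Since $G$ is abelian and duality exchanges left and right, all left and right stabilizers of $X$ and $Y$ equal one subgroup $\{1,h\}$. For $g\in G\setminus\{1,h\}$ we have
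$$hX=Xh=X,\qquad gX=Xg=Y,\qquad XX^*=1+h+mX+nY .$$
In particular $K_0(\mathcal C)$ is commutative. We may assume $m\ge n$, and $m=n$ if $X^*=Y$. We name the rings as follows.

| | $X^*=X$ | $X^*=Y$ |
|---|---|---|
| $G=\mathbb Z/2\times\mathbb Z/2$ | $R(m,n)$ | $R'(m)$ |
| $G=\mathbb Z/4$ | $Q(m,n)$ | $Q'(m)$ |

**Previous results.** For $G=\mathbb Z/2\times\mathbb Z/2$, Meng and Yu [MY] proved that if $\mathcal C$ is spherical and $m,n<20$, then $K_0(\mathcal C)$ is one of
$$R(0,0),\ R(1,0),\ R(2,0),\ R(6,4),\ R'(0),\ R'(2),\qquad R(2,2),\ R(4,4),\ R'(4).$$
The first six are categorifiable, and the last three were left undecided. For larger multiplicities they showed that $(m+n)^2+8$ is $2$, $3$ or $6$ times a square, and they conjectured that no further rings occur. Schopieray's conductor inequality [S2, Theorem 5.1] bounds the third of these infinite families, but not the other two. The case $G=\mathbb Z/4$ is announced as future work in [MY].

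**Theorem.** *Let $\mathcal C$ be a $G$-quadratic fusion category of rank six with $|G|=4$. No pivotal structure and no bound on the multiplicities is assumed.*

1. *If $G=\mathbb Z/2\times\mathbb Z/2$, then $K_0(\mathcal C)$ is one of*
$$R(0,0),\ R(1,0),\ R(2,0),\ R(6,4),\ R'(0),\ R'(2),\ R'(4).$$
2. *If $G=\mathbb Z/4$, then $K_0(\mathcal C)$ is one of*
$$Q(0,0),\ Q(1,0),\ Q(2,0),\ Q(2,2),\ Q'(0).$$

*All these rings, except possibly $R'(4)$, are categorifiable.*

This proves the conjecture of [MY] and also excludes $R(2,2)$ and $R(4,4)$. It decides the categorifiability of every ring in the four families except $R'(4)$, which I have not been able to decide.

**Method.** We use induction to the center, Frobenius–Schur indicators and Galois averages of roots of unity, as in [O, L, EIP, S1, MY]. We add two tools.

- Lemma 3.1 is an exact form of Schopieray's inequality. The idea of using eigenvectors of the diagonal torus of $SL_2(\mathbb Z/N)$ is his [S2].
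- Proposition 3.3 says that the $p$-part of $SL_2(\mathbb Z/N)$ preserves the $p$-blocks of the Verlinde algebra. It is modelled on Osima's theorem that the block idempotents of a finite group are supported on $p$-regular elements.

## 2. Standard facts

Fusion categories are defined over number fields [ENO], so we work over $\mathbb C$.

Let $\mathcal C$ be spherical of dimension $D$, with center $\mathcal Z$, forgetful functor $F$ and induction functor $I$. Write $[\,\cdot,\cdot\,]=\dim\operatorname{Hom}$. Give $V=K_0(\mathcal Z)\otimes\mathbb C$ the Hermitian inner product for which the simple objects are orthonormal, and write $x_Z$ for the coordinates of $x\in V$. We extend $I$, the pairing $[F(Z),\cdot\,]$ and the indicators $\nu_l$ linearly. Thus $I(x)_Z=[F(Z),x]$.

Let $S$ be the unitary, symmetric $S$-matrix of $\mathcal Z$, so that $S_{1,Z}=\dim(Z)/D$. Let $T=\operatorname{diag}(\theta_Z)$, and let $N$ be its order. Put $\mathfrak s=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $\mathfrak t=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$.

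**(F1)** [NS2, DLN] The assignment $\mathfrak s\mapsto S$, $\mathfrak t\mapsto T$ is a representation of $SL_2(\mathbb Z/N)$ with entries in $\mathbb Q(\zeta_N)$. It sends $\operatorname{diag}(s,s^{-1})$ to $G_s=\sigma_s(S)S^{-1}$, where $\sigma_s(\zeta_N)=\zeta_N^s$.

**(F2)** (Verlinde formula.) The characters of $K_0(\mathcal Z)$ are $\omega_Z(U)=S_{Z,U}/S_{Z,1}$. Their values are algebraic integers. The primitive idempotents are $E_Z=S_{1,Z}^2\sum_U\overline{\omega_Z(U)}\,U$.

**(F3)** [O, §2; see also S2, §2] Suppose $K_0(\mathcal C)$ is commutative. Then $I(1)=\bigoplus_\psi A_\psi$, with one simple summand for each character $\psi$ of $K_0(\mathcal C)$. These summands are distinct and have twist $1$. Moreover
$$S_{A_\psi,Z}=\psi(F(Z))/f_\psi,\qquad f_\psi=\sum_{U\text{ simple}}|\psi(U)|^2 .$$

**(F4)** [ENO, Proposition 5.4; NS1, Theorem 4.1] We have $FI(U)=\bigoplus_W W\otimes U\otimes W^*$, summed over simple $W$, and $\nu_l(x)=\sum_Z\theta_Z^l\,I(x)_Z\,S_{1,Z}$. For simple $U$, $\nu_1(U)=\delta_{U,1}$, and $\nu_2(U)$ is $\pm1$ or $0$ according as $U$ is self-dual or not. If $U$ is invertible of order $l$, then $\nu_l(U)^l=1$.

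**(F5)** (Cauchy theorem [BNRW, Theorem 3.9].) The same prime ideals of $\mathbb Z[\zeta_N]$ divide $D$ and $N$.

Write $SL_2(\mathbb Z/N)=\prod_p\Gamma_p$ by the Chinese remainder theorem. Let $S_p,T_p$ be the images of the $p$-components of $\mathfrak s,\mathfrak t$. The diagonal entries of $T_p$ are the $p$-parts of the twists.

## 3. Two general tools

Consider any unitary representation of $SL_2(\mathbb Z/M)$. Write $S,T,G_s$ for the images of $\mathfrak s,\mathfrak t,\operatorname{diag}(s,s^{-1})$, and $P_e$ for the orthogonal projection onto $\ker(T^e-1)$. For a character $\chi:(\mathbb Z/M)^\times\to\{\pm1\}$, say that a vector $x$ has *type $\chi$* if $Tx=x$ and $G_sx=\chi(s)x$ for all $s$.

**Lemma 3.1.** *Let $x$ have type $\chi$, let $Tx'=x'$, and put $\Phi(l)=\langle T^lSx,Sx'\rangle$.*

(a) *$\Phi(ls)=\chi(s)\Phi(l)$ for every unit $s\equiv1\pmod{\gcd(l,M)}$. In particular this holds for all units when $l=\pm1,\pm2$. Also $\Phi(1)=\chi(-1)\langle Sx,x'\rangle$.*

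(b) *If $x'$ has type $\chi'\ne\chi$, then $\Phi(1)=\Phi(2)=0$.*

(c) *If $e$ divides the conductor $\mathfrak f$ of $\chi$, then $\|P_eSx\|^2=e\,\|P_1Sx\|^2$.*

*Proof.* (a) Put $L_l=\mathfrak s^{-1}\mathfrak t^l\mathfrak s=\left(\begin{smallmatrix}1&0\\-l&1\end{smallmatrix}\right)$, so that $\Phi(l)=\langle L_lx,x'\rangle$. Write $s=1+lj$ in $\mathbb Z/M$. Then
$$\mathfrak t^{j/s}L_l\,\mathfrak t^{-j}=\begin{pmatrix}s^{-1}&0\\-l&s\end{pmatrix}=L_{ls}\operatorname{diag}(s^{-1},s),$$
which gives the first assertion. Since $L_{-1}=\mathfrak{tst}$, we have $\Phi(-1)=\langle Sx,x'\rangle$, which gives the last.

(b) Exchanging $x$ and $x'$ shows that also $\Phi(ls)=\chi'(s)\Phi(l)$ for $l=1,2$ and all units $s$.

(c) Take $x'=x$. Then $\|P_eSx\|^2=\frac eM\sum_{e\mid l}\Phi(l)$, with $l\in\mathbb Z/M$. Group the terms by $c=\gcd(l,M)$. If $\mathfrak f\nmid c$, there is a unit $s\equiv1\pmod c$ with $\chi(s)=-1$, so that group sums to zero by (a). Hence $\|P_eSx\|^2=\frac eM\sum_{\mathfrak f\mid l}\Phi(l)$, which is proportional to $e$. ∎

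For a prime $p$, fix an extension $\operatorname{val}$ of the $p$-adic valuation to $\overline{\mathbb Q}$, with valuation ring $\mathcal O_p$.

**Lemma 3.2.** *Let $\mathcal A$ be a spherical fusion category with commutative Grothendieck ring. Let $Z$ be a simple object of its center whose twist has order divisible by $p$. Then, for every $x\in\mathcal O_p\otimes K_0(\mathcal A)$, the numbers $[F(Z),x^{p^j}]$ tend $p$-adically to $0$ as $j\to\infty$.*

*Proof.* Choose a number field $K$ over which $\mathcal A$, its simple objects, its spherical structure and the half-braiding of $Z$ are defined. Put $\kappa=\operatorname{val}[K:\mathbb Q]$.

First let $W$ be an object of $\mathcal A$. The rotation operator $E$ on $\operatorname{Hom}(F(Z),W^{\otimes p^j})$ of [NS2, §2] is built from duality, the pivotal structure and the half-braiding. It is therefore defined over $K$. It satisfies $E^{p^j}=\theta_Z^{-1}\,\mathrm{id}$.

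Each eigenvalue $\alpha$ of $E$ is thus a root of unity of order divisible by $p^{j+1}$, so $p^j$ divides $[K(\alpha):\mathbb Q]$. Hence every irreducible factor over $K$ of the characteristic polynomial of $E$ has degree of valuation at least $j-\kappa$. Summing these degrees gives
$$\operatorname{val}\,[F(Z),W^{p^j}]\ge j-\kappa .$$

Now expand $x^{p^j}$ as a sum over words of length $p^j$ in the simple objects, and group the words into orbits under cyclic rotation. An orbit of size $p^i$ contributes $p^i c\,W^{p^{j-i}}$, for some $c\in\mathcal O_p$ and some object $W$. Its pairing with $F(Z)$ has valuation at least $i+(j-i-\kappa)=j-\kappa$. ∎

**Proposition 3.3.** *Let $\mathcal Z$ be the center of a spherical fusion category, and let $x\in\mathcal O_p\otimes K_0(\mathcal Z)$. Then the span of*
$$B_p(x)=\{Z\text{ simple}:\omega_Z(x)\in\mathcal O_p^\times\}$$
*is stable under $\Gamma_p$.*

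*Proof.* Let $\Pi$ be the coordinate projection onto this span. Replacing $x$ by a power, we may assume that $\omega_Z(x)$ has residue $1$ for every $Z\in B_p(x)$. Multiplication by $x^{p^j}$ has matrix $S^{-1}\operatorname{diag}(\omega_Z(x)^{p^j})S$. This converges $p$-adically to $S^{-1}\Pi S$.

The $(U',U)$ entry of this multiplication matrix is $[U'\otimes U^*,x^{p^j}]$. The center of $\mathcal Z$ is $\mathcal Z\boxtimes\mathcal Z^{\mathrm{rev}}$ [M], so $U'\otimes U^*$ underlies a simple central object with twist $\theta_{U'}/\theta_U$. Apply Lemma 3.2 to $\mathcal A=\mathcal Z$. The $(U',U)$ entry of $S^{-1}\Pi S$ vanishes unless $\theta_U$ and $\theta_{U'}$ have the same $p$-part.

Thus $S^{-1}\Pi S$ commutes with $T_p$, so $\Pi$ commutes with $ST_pS^{-1}=S_pT_pS_p^{-1}$. Being diagonal, $\Pi$ also commutes with $T_p$. These two matrices generate the image of $\Gamma_p$. ∎

## 4. The center of a rank six quadratic category

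Let $\mathcal C$ be as in the Theorem, and put
$$q=m+n,\qquad q'=m-n,\qquad\Delta=q^2+8,\qquad\Delta'=q'^2+8 .$$
All rings with $q\le1$ appear in the Theorem, so **we assume $q\ge2$ in Sections 4–6**. Then $\sqrt\Delta$ is irrational. We have $\operatorname{FPdim}\mathcal C=\Delta+q\sqrt\Delta$, which has norm $8\Delta$.

The following reduction is standard (compare [S1, Lemma 3.1]). We include it to show that no pivotal structure is needed.

**Lemma 4.1.** *Some Galois conjugate of $\mathcal C$ is pseudo-unitary.*

*Proof.* In the sphericalization of $\mathcal C$ [ENO, Remark 3.1 and Proposition 5.14], each simple object has two lifts. They have opposite dimensions, whose square is the squared norm of the object.

Let a lift $\tilde X$ of $X$ have dimension $\delta$. All lifts of $X$ and $Y=gX$ have dimension $\pm\delta$. The lift of $h$ in $\tilde X\otimes\tilde X^*$ fixes $\tilde X$, so it has dimension $1$. Therefore $\delta^2=2+j\delta$ for an integer $j$ with $|j|\le q$, and $\dim\mathcal C=4+2\delta^2$.

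The quotient $\dim\mathcal C/\operatorname{FPdim}\mathcal C$ is an algebraic integer [ENO, Proposition 8.22]. If $|j|=1$, then $\dim\mathcal C\in\{6,12\}$, so $8\Delta$ divides $144$. This is impossible for $q\ge2$. Otherwise the conjugates of $\dim\mathcal C=j^2+8\pm j\sqrt{j^2+8}$ have geometric mean $\sqrt{8(j^2+8)}$, and taking norms gives $|j|\ge q$. So $|j|=q$, and $\dim\mathcal C$ is conjugate to $\operatorname{FPdim}\mathcal C$. ∎

We may therefore assume that $\mathcal C$ is spherical with $\dim=\operatorname{FPdim}$ [ENO, Proposition 8.23].

### 4.1. Characters and vectors

Put $\epsilon=1$ if $X^*=X$, and $\epsilon=\sqrt{-1}$ otherwise. The six characters of $K_0(\mathcal C)$ are as follows.

- $\psi_0,\psi_1$ are trivial on $G$ and send $X$ to $(q\pm\sqrt\Delta)/2$.
- $\psi_2,\psi_3$ send $h\mapsto1$, $g\mapsto-1$ and $X\mapsto(q'\pm\epsilon\sqrt{\Delta'})/2$.
- $\psi_4,\psi_5$ send $h\mapsto-1$ and $X\mapsto0$.

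Write $A_j=A_{\psi_j}$ and $f_j=f_{\psi_j}$, so that $A_0=1$. Direct calculation gives
$$\frac1{f_{0,1}}=\frac18\mp\frac q{8\sqrt\Delta},\qquad\frac{\psi_{0,1}(X)}{f_{0,1}}=\pm\frac1{2\sqrt\Delta},$$
$$\frac1{f_{2,3}}=\frac18\mp\frac{q'}{8\sqrt{\Delta'}},\qquad\frac{\psi_{2,3}(X)}{f_{2,3}}=\pm\frac\epsilon{2\sqrt{\Delta'}}.$$

Define
$$\xi=X+Y-\tfrac q4(1+h+g+gh),\qquad\xi'=X-Y-\tfrac{q'}4(1+h-g-gh),$$
and the following rational vectors in $V$:
$$a=I(1+h+g+gh),\qquad b=I(X+Y),\qquad w=I(\xi)=b-\tfrac q4a,\qquad w'=I(\xi'),$$
$$u=A_0-A_1,\qquad u'=A_2-A_3 .$$
By (F3),
$$S(A_0+A_1)=\frac a4,\qquad Su=\frac w{\sqrt\Delta},\qquad Su'=\frac{\epsilon\,w'}{\sqrt{\Delta'}},\qquad S_{1,Z}=\frac{a_Z}8+\frac{w_Z}{2\sqrt\Delta}.\tag{1}$$
In particular $\|w\|^2=2\Delta$ and $\|w'\|^2=2\Delta'$.

Compare rational and irrational parts in $S_{1,A_j}=1/f_j$. For $j=0,1$ we get $a_{A_j}=1$ and $w_{A_j}=\mp q/4$. Thus $b_{A_1}=q/2$, so **$q$ and $q'$ are even**. Then $\sqrt{\Delta'}$ is irrational, and for $j=2,3$ we get
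$$a_{A_j}=1,\qquad w_{A_j}^2=\frac{q'^2\Delta}{16\Delta'}.$$
The same comparison shows:
$$\begin{aligned}q'\ne0&\ \Longrightarrow\ \mathbb Q(\sqrt{\Delta'})=\mathbb Q(\sqrt\Delta),\\ q'=0&\ \Longrightarrow\ b_{A_2}=b_{A_3}=q/4\in\mathbb Z .\end{aligned}\tag{2}$$

Let $\chi$ and $\chi'$ be the nontrivial quadratic characters attached to $\mathbb Q(\sqrt\Delta)$ and $\mathbb Q(\epsilon\sqrt{\Delta'})$. Both fields lie in $\mathbb Q(\zeta_N)$ by (1). Row $A_\psi$ of $\sigma_s(S)$ is row $A_{\sigma_s\psi}$ of $S$, so (F1) gives $G_sA_{\sigma_s\psi}=A_\psi$. Hence $u$ has type $\chi$, $u'$ has type $\chi'$, and $A_0+A_1$ has trivial type.

Since $\Delta/4=(q/2)^2+2\equiv2,3\pmod4$, the conductor $\mathfrak f$ of $\chi$ satisfies
$$\Delta=\mathfrak f v^2\ \text{ with $v$ a positive odd integer},\qquad\mathfrak f\equiv8\text{ or }12\pmod{16}.$$

Apply Lemma 3.1(c) to $u$, and bound $\|P_1w\|^2$ from below by the coordinates at $A_0,\dots,A_3$. This gives
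$$0\le\eta:=\sum_{\theta_Z^{\mathfrak f}\ne1}w_Z^2=2\Delta-\mathfrak f\,\|P_1w\|^2\le2\Delta-\frac{\mathfrak f}8\Big(q^2+\frac{q'^2\Delta}{\Delta'}\Big).\tag{3}$$

### 4.2. Twists and indicators

Let $U\in G$ have order $l$. By (F4), $\nu_l(U)$ is a convex combination, with positive weights, of the numbers $\theta_Z^l$ for $Z\subset I(U)$. It has modulus one, so all these numbers equal $\nu_l(U)$. Consequently:
$$a_Z\ne0\ \Longrightarrow\ \theta_Z^{16}=1,\ \text{ and even }\theta_Z^4=1\text{ if }G=\mathbb Z/2\times\mathbb Z/2 .\tag{4}$$

Also $[I(1),I(h)]=[I(g),I(gh)]=2$ by (F4). Hence $\nu_2(h)=1$ and $\nu_2(g)=\nu_2(gh)=:\lambda$. Here $\lambda=0$ if $G=\mathbb Z/4$, and $\lambda=\pm1$ otherwise. Thus $\nu_1(\xi)=-q/4$, and
$$\begin{aligned}\nu_2(\xi)&=\nu_2(X)+\nu_2(Y)-\tfrac q2(1+\lambda),\\ \nu_2(\xi')&=\nu_2(X)-\nu_2(Y)-\tfrac{q'}2(1-\lambda).\end{aligned}\tag{5}$$

For an $N$-th root of unity $\theta$, put
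$$\gamma(\theta)=\frac1{\varphi(N)}\sum_{s\in(\mathbb Z/N)^\times}\chi(s)\theta^s .$$
Then $|\gamma(\theta)|\le1$, and $\gamma(\theta)=0$ unless $\mathfrak f$ divides the order of $\theta$. Since $\mathfrak f$ is even, $\gamma(\theta^2)=0$ whenever $\theta^{\mathfrak f}=1$.

Insert the last formula of (1) into (F4), for $l=1,2$ and $x=\xi,\xi'$. The sums involving $a$ vanish by Lemma 3.1(b). Averaging the remaining sums by Lemma 3.1(a) gives
$$2\sqrt\Delta\,\nu_l(\xi)=\sum_Z\gamma(\theta_Z^l)\,w_Z^2,\qquad2\sqrt\Delta\,\nu_l(\xi')=\sum_Z\gamma(\theta_Z^l)\,w_Zw'_Z\qquad(l=1,2).\tag{6}$$

**Lemma 4.2.** *Let $p$ be an odd prime.*

(a) *If $p\mid\Delta$, then some twist has order divisible by $p$.*

(b) *If $p$ divides the order of $\theta_Z$, then $a_Z=0$ and $w_Z=b_Z>0$. If moreover $p\nmid\Delta'$, then $w'_Z=0$ and $w_Z$ is even.*

*Proof.* Part (a) follows from (F5), since $D$ has norm $8\Delta$.

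The first assertion of (b) follows from (4). For the second, evaluating on characters gives $\xi'^3=\epsilon^2\Delta'\xi'$. Hence
$$[F(Z),\xi'^{\,p^j}]=(\epsilon^2\Delta')^{(p^j-1)/2}\,w'_Z .$$
By Lemma 3.2 this tends $p$-adically to zero, so $w'_Z=0$. As $a_Z=0$, this says $[F(Z),X]=[F(Z),Y]$, so $b_Z$ is even. ∎

## 5. Conductors 24 and 12

If $q=2$, then $q'=2$ by (2), and the ring is $R(2,0)$ or $Q(2,0)$.

If $q=4$, then $\Delta=\mathfrak f=24$, so (3) forces $q'=0$ and $\eta=0$. By (6), $\nu_2(\xi)=\nu_2(\xi')=0$. By (5),
$$\nu_2(X)=\nu_2(Y)=1+\lambda .$$
So either $\lambda=0$ and $X$ is self-dual, or $\lambda=-1$ and $X$ is not self-dual. The ring is $Q(2,2)$ or $R'(2)$.

From now on let $q\ge6$. Then (3) gives $\mathfrak f\le16+128/q^2<20$, so $\mathfrak f\in\{8,12\}$.

**Proposition 5.1.** *If $q\ge6$ and $\mathfrak f=12$, then $K_0(\mathcal C)=R(6,4)$.*

*Proof.* Here $(q/2)^2+2=3v^2$, so $q/2$ is odd, and $q'\ne0$ by (2). Inequality (3) becomes
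$$0\le\eta\le12-\frac{3\Delta}2\Big(\frac{q'^2}{\Delta'}-\frac13\Big).$$
If $q'\ge4$, the right side is at most $12-\Delta/2<0$. Hence $q'=2$, $\Delta'=12$ and $\eta\le12$.

Suppose a prime $p\ge5$ divides $v$. Then $-2$ is a square modulo $p$, so $p\ge11$. By Lemma 4.2(a), some twist $\theta$ has order divisible by $p$. Since $G_sTG_s^{-1}=T^{s^2}$, every $\theta^{s^2}$ with $s$ a unit is also a twist. This gives at least $(p-1)/2\ge5$ simple objects whose twists have order divisible by $p$. Each has $w_Z\ge2$ by Lemma 4.2(b). So $\eta\ge20$, a contradiction. Therefore $v$ is a power of $3$.

The positive solutions of $(q/2)^2-3v^2=-2$ are given by
$$q/2+v\sqrt3=(1+\sqrt3)(2+\sqrt3)^j,\qquad j\ge0 .$$
The values $v=1,3,11,41,153,\dots$ satisfy $v_{j+1}=4v_j-v_{j-1}$. Modulo $153=9\cdot17$ the sequence is
$$1,\ 3,\ 11,\ 41,\ 0,\ -41,\ -11,\ -3,\ -1,\ -1,\ -3,\ \dots,$$
with $v_{j+9}\equiv-v_j$. Thus $9\mid v$ implies $17\mid v$. Since $q\ge6$, we conclude that $v=3$ and $q=10$, so $(m,n)=(6,4)$.

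Finally, (6) gives $2\sqrt{108}\,|\nu_2(\xi)|\le\eta\le12$. If $\lambda\ge0$, then $|\nu_2(\xi)|\ge3$ by (5), which is impossible. So $\lambda=-1$ and $G=\mathbb Z/2\times\mathbb Z/2$. ∎

## 6. Conductor 8

**Proposition 6.1.** *If $q\ge6$ and $\mathfrak f=8$, then $K_0(\mathcal C)=R'(4)$.*

*Proof.* From $q^2+8=8v^2$ with $v$ odd we get
$$q=4k,\qquad v^2=2k^2+1,\qquad k\ge2\text{ even}.$$

Write a root of unity as $\theta=\theta_2\theta_o$, where $\theta_2$ has $2$-power order and $\theta_o$ has odd order $c$. The average defining $\gamma$ factors accordingly. With $\mu$ the Möbius function,
$$\gamma(\theta)=\begin{cases}\operatorname{Re}(\theta_2)\,\mu(c)/\varphi(c)&\text{if $\theta_2$ has order }8,\\0&\text{otherwise.}\end{cases}\tag{7}$$
In particular $|\gamma(\theta)|\le1/\sqrt2$, with equality only when $\theta$ has order $8$.

Put $S_o=\prod_{p\text{ odd}}S_p$, so that $S=S_2S_o$. The operator $S_o$ commutes with $\Gamma_2$. So both $u$ and $S_ou$ have type $\chi$ for the group $\Gamma_2$, and Lemma 3.1 applies to them with $S_2,T_2$ in place of $S,T$.

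**Step 1: $\lambda=-1$.** Let $M_j$ be the sum of $w_Z^2$ over those $Z$ for which the order of $\theta_Z$ has $2$-adic valuation $j$. Lemma 3.1(c) for $\Gamma_2$ and $S_ou$ gives
$$M_0+M_1+M_2=M_3 .\tag{8}$$
Together with (6), (7) and $\|w\|^2=16v^2$, this yields
$$8vk\le M_3,\qquad8v\,|\nu_2(\xi)|\le M_4,\qquad2M_3+M_4\le16v^2 .\tag{9}$$

At least one of these inequalities is strict. Indeed, $v>1$, so Lemma 4.2 provides $Z$ with $w_Z\ne0$ whose twist has order $2^jc$, with $c>1$ odd.

- If $j\ge5$, the third inequality is strict.
- If $j=4$, the second is strict.
- If $j=3$, the first is strict.
- If $j\le2$, apply Lemma 3.1(c) to $u$ and the full group. It shows that the objects with $\theta_Z^8=1$ contribute equally to the two sides of (8). The remaining objects then also contribute equally, so we can choose another such $Z$ with $j=3$.

Hence $2k+|\nu_2(\xi)|<2v$. If $\lambda\ge0$, then $|\nu_2(\xi)|\ge2k-2$ by (5), so $(2k-1)^2<2k^2+1$. This forces $k<2$, a contradiction. Thus $\lambda=-1$ and $G=\mathbb Z/2\times\mathbb Z/2$.

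**Step 2: $q'=0$.** By (6), (7) and the Cauchy–Schwarz inequality,
$$4\Delta\,\nu_2(\xi')^2\le\tfrac12M_4\|w'\|^2=M_4\Delta'<2\Delta\Delta' .$$
Suppose $q'\ne0$. Then $|\nu_2(\xi')|\ge q'-2\ge0$ by (5), so $2(q'-2)^2<q'^2+8$, that is, $q'<8$. But $q'=2,4,6$ give $\Delta'=12,24,44$, and none of these is twice a square. This contradicts (2).

**Step 3: the vector $w'$.** Now $w'=I(X)-I(Y)$ is an integer vector, $w'\equiv b\pmod2$, and $\|w'\|^2=16$. By Lemma 4.2(b), $w'$ is supported on objects whose twists have $2$-power order.

Let $\Omega$ be the set of simple objects whose twist has order $8$. Split it as $\Omega_+\sqcup\Omega_-$ according to the sign of $\operatorname{Re}\theta_Z$. The character $\chi'$ has conductor $8$, so Lemma 3.1(c) gives
$$\|P_1w'\|^2\le2,\qquad\sum_\Omega w_Z'^2=4\|P_1w'\|^2\le8 .$$

By (2), $w'_{A_2}\equiv w'_{A_3}\equiv k\equiv0\pmod2$. Since $\|P_1w'\|^2\le2$, both coordinates vanish. Hence $\langle Su',u'\rangle=0$, and Lemma 3.1(a) gives $\sum_Z\theta_Zw_Z'^2=0$.

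In a vanishing rational combination of roots of unity of $2$-power order, $\theta$ and $-\theta$ have equal coefficients. So $\Omega_+$ and $\Omega_-$ contribute equally to $\sum_\Omega w_Z'^2$, and
$$\sum_\Omega w_Z'^2\le8,\qquad\sum_{\Omega_-}w_Z'^2\le4 .\tag{10}$$

**Step 4: the vector $y$.** Put $y=\sqrt8\,S_2u$. Then $\|y\|^2=16$ and $w=vS_oy$. Each $T_p$ with $p$ odd fixes $y$, so $y$ is supported on objects whose twists have $2$-power order. Lemma 3.1(c) for $\Gamma_2$ and $u$ gives
$$\sum_\Omega|y_Z|^2\le8,\quad\text{with equality only if }T_2^8y=y .\tag{11}$$

Apply Lemma 3.1(a) for $\Gamma_2$, with $x=S_ou$ and $x'=u$. For odd $s$ it gives
$$\langle T_2^sw,y\rangle=8v\,\chi(s)\langle Su,u\rangle=-4\sqrt2\,k\,\chi(s),$$
because $\langle Su,u\rangle=(w_{A_0}-w_{A_1})/\sqrt\Delta=-2k/(\sqrt8\,v)$. Multiply by $\chi(s)$ and average over $s$. By (7),
$$8k=\sum_{\Omega_-}w_Z\overline{y_Z}-\sum_{\Omega_+}w_Z\overline{y_Z}.\tag{12}$$

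**Step 5: blocks.** Let $Z\in\Omega$. By (4), $a_Z=0$, so $w_Z=b_Z>0$. By (1) and (F3),
$$S_{1,Z}=\frac{w_Z}{4\sqrt2\,v},\qquad S_{A_2,Z}=\frac{\epsilon\,w'_Z}{4\sqrt2},\qquad\omega_Z(A_2)=\epsilon\,\frac{v\,w'_Z}{w_Z}.$$
The last number is an algebraic integer, so
$$c_Z:=v|w'_Z|/w_Z$$
is an integer. We make two claims.

*(i) If $y_Z\ne0$, then $c_Z$ is odd.* For $j=0,1$ we have $\omega_{A_j}(A_2)=\psi_j(F(A_2))=1+k\psi_j(X)$. This is a $2$-adic unit because $k$ is even. So $u$ is supported on $B_2(A_2)$. By Proposition 3.3, so is $y$.

*(ii) If $c_Z=1$, then $y_Z=|w'_Z|$.* In this case $S_{1,Z}^2=w_Z'^2/32$. By (F2), the idempotent $E_Z$ has coefficients in $\mathcal O_p$ for every odd $p$, and $B_p(E_Z)=\{Z\}$. By Proposition 3.3 the line $\mathbb CZ$ is $\Gamma_p$-stable. The matrix $T_p$ acts trivially on it, and $\Gamma_p$ is generated by conjugates of the $p$-component of $\mathfrak t$. So $\Gamma_p$ acts trivially on it. Hence $S_oZ=Z$, and $w_Z=v\langle S_oy,Z\rangle=vy_Z$, which proves (ii).

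**Step 6: conclusion.** Consider the term of (12) indexed by $Z$.

- If $c_Z\ne1$, then by (i) either $y_Z=0$ or $c_Z\ge3$. So the term has modulus at most $\frac v3|w'_Z||y_Z|$.
- If $c_Z=1$ and $Z\in\Omega_+$, the term is negative by (ii).
- If $c_Z=1$ and $Z\in\Omega_-$, the term is $vw_Z'^2=\frac v3|w'_Z||y_Z|+\frac{2v}3w_Z'^2$ by (ii).

By (10), (11) and the Cauchy–Schwarz inequality,
$$8k\le\frac v3\sum_\Omega|w'_Z||y_Z|+\frac{2v}3\sum_{\Omega_-}w_Z'^2\le\frac{8v}3+\frac{8v}3 .\tag{13}$$
Thus $9k^2\le4v^2=8k^2+4$. So $k=2$, $v=3$ and $m=n=4$.

For these values equality holds in (13), and hence in (11). So $T_2^8y=y$, and therefore $T_2^8w=w$. By (6) and (7), $\nu_2(\xi)=\nu_2(\xi')=0$. Since $\lambda=-1$ and $q'=0$, equation (5) gives $\nu_2(X)=0$. So $X$ is not self-dual, and the ring is $R'(4)$. ∎

This proves that only the rings listed in the Theorem can occur.

## 7. Existence

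**The Klein four-group.** These examples are known. The rings $R(l,0)$ for $l=0,1,2$ are realized by $\mathrm{Vec}_{\mathbb Z/2}\boxtimes\mathcal E_l$. Here $\mathcal E_0$ is an Ising category, $\mathcal E_1=\operatorname{Rep}(S_3)$, and $\mathcal E_2$ is the even part of the $E_6$ subfactor. The ring $R(6,4)$ is realized by Edie-Michell's category $\mathcal C_{4,8,4}$ [E]; see [MY, §5]. The rings $R'(0)$ and $R'(2)$ are realized in [MY, §5].

**The cyclic group.** The ring $Q(1,0)$ is the character ring of $\mathbb Z/3\rtimes\mathbb Z/4$. The other four come from standard de-equivariantizations [DGNO, §4]. We use two ingredients.

- For $H=\mathbb Z/2$ and $H=\mathbb Z/8$ there is a unitary near-group category with invertible objects $H$ and one further simple object $W$, satisfying $W^2=\sum_{z\in H}z+|H|W$. The group $H$ lifts to the center, with twists $\beta(z,z)$ for a nondegenerate symmetric bicharacter $\beta$ [I, EG]. For $H=\mathbb Z/2$ this category is $\mathcal E_2$.
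- For even $M$, let $\mathcal P_M$ be the pointed braided category on $\mathbb Z/M=\langle z\rangle$ with quadratic form $z^j\mapsto e^{\pi\sqrt{-1}\,j^2/M}$.

*The rings $Q(0,0)$ and $Q(2,0)$.* For $l=0,2$, the nontrivial invertible object $h$ of $\mathcal E_l$ has a central lift of order two and twist $-1$. So $h\boxtimes z^2$ generates a central Tannakian subcategory $\operatorname{Rep}(\mathbb Z/2)$ of $\mathcal E_l\boxtimes\mathcal P_4$. It acts freely on simple objects. De-equivariantization identifies $h$ with $z^2$ and gives $Q(l,0)$.

*The ring $Q'(0)$.* In $\mathcal E_0\boxtimes\mathcal P_{16}$, the object $h\boxtimes z^4$ generates a Tannakian subcategory $\operatorname{Rep}(\mathbb Z/4)$, which acts freely on simple objects. Let $\sigma$ be the non-invertible simple object of $\mathcal E_0$. In the de-equivariantization, let $X$ and $g$ be the images of $\sigma\boxtimes z$ and $z^2$. Then $g$ has order four and $X^2=g+g^3$. So $X$ generates a categorification of $Q'(0)$.

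*The ring $Q(2,2)$.* In the near-group category for $H=\mathbb Z/8$, the element $4$ has central twist $\beta(1,1)^{16}=1$. De-equivariantize by it. The invertible objects of the result form $\mathbb Z/4$, and $W$ splits into two simple objects of dimension $d=2+\sqrt6$. Since $d^2=2+4d$ and $d$ is irrational, each has a stabilizer of order two. So this category is $\mathbb Z/4$-quadratic of rank six with $q=4$. By Section 5 its ring is $Q(2,2)$.

This completes the proof of the Theorem. ∎

## References

[BNRW] P. Bruillard, S.-H. Ng, E. Rowell, Z. Wang, *Rank-finiteness for modular categories*, J. Amer. Math. Soc. 29 (2016).

[DGNO] V. Drinfeld, S. Gelaki, D. Nikshych, V. Ostrik, *On braided fusion categories I*, Selecta Math. 16 (2010).

[DLN] C. Dong, X. Lin, S.-H. Ng, *Congruence property in conformal field theory*, Algebra Number Theory 9 (2015).

[E] C. Edie-Michell, *Type II quantum subgroups of $\mathfrak{sl}_N$. I: Symmetries of local modules*, arXiv:2102.09065.

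[EG] D. Evans, T. Gannon, *Near-group fusion categories and their doubles*, Adv. Math. 255 (2014).

[EIP] C. Edie-Michell, M. Izumi, D. Penneys, *Classification of $\mathbb Z/2\mathbb Z$-quadratic unitary fusion categories* (2025).

[ENO] P. Etingof, D. Nikshych, V. Ostrik, *On fusion categories*, Ann. of Math. 162 (2005).

[I] M. Izumi, *The structure of sectors associated with Longo–Rehren inclusions II: Examples*, Rev. Math. Phys. 13 (2001).

[L] H. Larson, *Pseudo-unitary non-self-dual fusion categories of rank 4*, J. Algebra 415 (2014).

[M] M. Müger, *From subfactors to categories and topology II*, J. Pure Appl. Algebra 180 (2003).

[MY] Y. Meng, Z. Yu, *Classification of some $\mathbb Z/2\mathbb Z\times\mathbb Z/2\mathbb Z$-quadratic fusion categories of rank 6*, arXiv:2608.06064.

[NS1] S.-H. Ng, P. Schauenburg, *Frobenius–Schur indicators and exponents of spherical categories*, Adv. Math. 211 (2007).

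[NS2] S.-H. Ng, P. Schauenburg, *Congruence subgroups and generalized Frobenius–Schur indicators*, Comm. Math. Phys. 300 (2010).

[O] V. Ostrik, *Pivotal fusion categories of rank 3*, Mosc. Math. J. 15 (2015).

[S1] A. Schopieray, *Categorification of integral group rings extended by one dimension*, J. Lond. Math. Soc. 108 (2023).

[S2] A. Schopieray, *The dimension block of a spherical fusion category*, arXiv:2609.35287.
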